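\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\def\G{\Gamma}
\def\D{\Delta}
\def\RR{\mathbb R}
\def\cC{\mathcal C}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}
\title{An Asymptotic Characterization of Pure O-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for fixed socle degree and large codimension, pure O-sequences are characterized up to an arbitrarily small relative error by the linear inequalities they satisfy, corrected by one Macaulay term in each degree. Away from the boundary of the resulting region the characterization is exact. We make it explicit for $f$-vectors of pure simplicial complexes of any dimension, and for pure O-sequences of socle degree at most five. We also find linear criteria for non-purity in every socle degree.
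\end{abstract}

\section*{Introduction}
Hilbert functions of standard graded algebras are described by Macaulay's theorem, and $f$-vectors of simplicial complexes by the Kruskal--Katona theorem. If all maximal monomials, or all facets, are required to have the same degree, one obtains pure O-sequences and pure $f$-vectors, for which no such description is known. Pure O-sequences go back to R. Stanley \cite{St77}, who conjectured that they include the $h$-vectors of matroids. They include the $h$-vectors of level standard determinantal schemes, by a theorem of A. Constantinescu and M. Mateev \cite{CM}. We refer to the memoir of M. Boij, J. Migliore, R.M. Mir\'o-Roig, U. Nagel and F. Zanello \cite{BMMNZ} for an overview.

We study pure O-sequences $(1,h_1,\dots,h_e)$ with $e$ fixed and $h_1$ large. No relation between the orders of magnitude of the entries is assumed. An exact characterization would decide the existence of Steiner systems (see \cite[Exercise 8.16]{Zi95}), and it is generally regarded as out of reach. As observed in \cite{CM}, even criteria for non-purity are scarce.

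Our main result (Theorem \ref{thm:main}) solves the problem asymptotically in terms of linear inequalities. Write
$$\partial h_{t+1}=\frac{\big((t+1)!\,h_{t+1}\big)^{t/(t+1)}}{t!},\qquad \partial h_{e+1}=0,$$
for the leading term of Macaulay's lower bound on $h_t$. Consider the condition that, for every $t$, the vector
$$(h_1,\dots,h_{t-1},\,h_t-\partial h_{t+1})$$
satisfies the homogeneous linear inequalities valid for the first $t$ entries of all pure O-sequences of socle degree $e$. We prove that this condition is necessary up to lower order terms, and sufficient up to factors $1+o(1)$. When it holds with a fixed relative margin and $h_1$ is large, $h$ itself is a pure O-sequence. The same is true for pure simplicial complexes with facets of size $e$. For them the condition reads
$$f_1\ \ge\ \partial f_2,\qquad\qquad f_t\ \ge\ \frac{e-t+1}{t}\,f_{t-1}+\partial f_{t+1}\quad(2\le t\le e),$$
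where $f_t$ counts the faces with $t$ vertices (Corollary \ref{cor:complexes}). The idea of the proof is to split the degrees into blocks in which the entries have the same order of magnitude. Each block is realized by copies of one finite order ideal, packed into as few variables as possible by V. R\"odl's theorem \cite{Ro85}.

The earlier results closest to ours are the following. T. Hibi \cite{Hi89} proved that $h_i\le h_j$ whenever $i\le j\le e-i$, and T. Hausel \cite{Ha05} that the first half of a pure O-sequence is differentiable. Conversely, differentiable O-sequences are pure \cite{BMMNZ}. The case $e=3$ was solved exactly by C. Colbourn, M. Keranen and D. Kreher \cite{CKK}. For simplicial complexes, the cone spanned by the pure $f$-vectors is known from the work of T.S. Michael and W. Traves \cite{MT03} and of J. Cutler and L. Pebody \cite{CP17}. That result describes $f$-vectors up to an unspecified common factor, and it gives no control on entries of smaller order than $f_e$. We are not aware of an asymptotic characterization for any $e\ge4$, in either setting.

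The main tool is Lemma \ref{key}. It says that one may discard from a pure order ideal all monomials supported on a given simplicial complex without leaving the cone spanned by the pure O-sequences. In the opposite direction, every pure O-sequence is a nonnegative combination of truncated $h$-vectors of complete intersections (Proposition \ref{prop:ci}). This gives a linear programming test for non-purity, and the inequalities $(i+1)h_{i+1}\ge(e-i)h_i$ in the second half (Corollary \ref{cor:half}). It also determines the cone for $e\le5$.

In the last part of the paper we deduce that the interval property, which fails for pure O-sequences \cite{CV} and for pure $f$-vectors \cite{PZ15}, holds asymptotically. So does Stanley's conjecture in each fixed rank. We do not settle Stanley's conjecture itself. We also do not determine the cone of pure O-sequences for $e\ge6$, and our lower bounds on $h_1$ are not explicit.

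\section{Preliminaries}
In this section we fix the notation, state two results from extremal set theory, and prove the lemma on which the paper rests.\\

Fix an integer $e\ge2$. An \emph{order ideal} is a finite nonempty set $\G$ of monomials closed under division. We call it \emph{pure} if all its maximal monomials have degree $e$. Let $f_i(\G)$ be the number of its monomials of degree $i$. We omit $f_0=1$ and write $f(\G)=(f_1,\dots,f_e)$. The vectors $f(\G)$ with $\G$ pure are the \emph{pure O-sequences} of socle degree $e$. We identify a squarefree monomial with its support. Squarefree pure order ideals are then pure simplicial complexes, and they give the \emph{pure $f$-vectors}.

For $1\le t\le e$, let $\cC^t\subset\RR^t$ be the closed convex cone spanned by the vectors $(f_1(\G),\dots,f_t(\G))$ with $\G$ pure. Let $\cS^t\subset\cC^t$ be the analogous cone for squarefree $\G$. Both depend on $e$.

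Most arguments apply to both settings. A statement about $\cK^t$ and \emph{pure sequences} is to be read in two ways: with $\cK=\cC$, for pure O-sequences, and with $\cK=\cS$, for pure $f$-vectors. In the second reading all order ideals are squarefree. Distances are taken in the maximum norm. Implied constants depend only on $e$, unless stated otherwise.

In a pure order ideal, every monomial of degree $i<e$ divides one of degree $i+1$, and the latter has at most $i+1$ divisors of degree $i$. Hence
\begin{equation}\label{eq:trivial}
0\le y_i\le (i+1)\,y_{i+1}\qquad\text{for all } y\in\cK^t \text{ and } i<t.
\end{equation}
A union of pure order ideals is pure, and if their sets of variables are disjoint, then their vectors $f$ add up. So for every $y\in\cK^t$ and $\eta>0$ there are a pure order ideal $G$ and a real number $c>0$ with
\begin{equation}\label{eq:approx}
|f_i(G)/c-y_i|\le\eta\qquad\text{for } i=1,\dots,t.
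\end{equation}

For $k\ge2$ and $y\ge0$ put $\partial_k(y)=(k!\,y)^{(k-1)/k}/(k-1)!$. This function is increasing and subadditive. For a vector $x\in\RR^e_{\ge0}$ we abbreviate $\partial x_k=\partial_k(x_k)$, and we set $\partial x_{e+1}=0$. Let $\cF$ be a family of $k$-sets, and $\cR$ the family of their subsets of size $k-1$. The Loomis--Whitney inequality \cite{LW49}, applied to the set of all orderings of members of $\cF$, gives $(k!\,|\cF|)^{k-1}\le((k-1)!\,|\cR|)^k$. That is,
\begin{equation}\label{eq:shadow}
|\cR|\ \ge\ \partial_k(|\cF|).
\end{equation}
A monomial which is not squarefree is the product of a monomial and one of its variables. So any order ideal $\G$ has at most $t f_t(\G)$ non-squarefree monomials of degree $t+1$.

We use R\"odl's packing theorem in the following form.

\begin{theorem}[\cite{Ro85, FR85}]\label{thm:packing}
Let $F$ be a nonempty family of $s$-subsets of a finite set $X$. As $m\to\infty$, there are injections $\varphi_1,\dots,\varphi_M\colon X\to\{1,\dots,m\}$ such that the families $\varphi_j(F)$ are pairwise disjoint and $M|F|=(1-o(1))\binom ms$.
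\end{theorem}

This is trivial for $|F|=1$. Otherwise it is Pippenger's theorem on almost perfect matchings (see \cite[Section 4.7]{AS}), applied to the hypergraph whose vertices are the $s$-sets and whose edges are the copies of $F$. That hypergraph is regular, and its codegrees are $O(1/m)$ times its degree.

The labelling in the next proof is the one used by M. Ito, A. Saito and T. Nishizeki \cite{ISN} for secret sharing.

\begin{lemma}\label{key}
Let $\G$ be a pure order ideal in a set $X$ of variables, and let $\D\ni\emptyset$ be a simplicial complex on $X$. Let $y_i$ be the number of monomials of degree $i$ in $\G$ whose support is not a face of $\D$. Then $(y_1,\dots,y_e)\in\cK^e$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_k$ be the facets of $\D$, and let $Z$ be a positive integer. For $\zeta\in\{1,\dots,Z\}^k$, let $\psi_\zeta$ replace each variable $x\in X$ by a new variable, labelled by the pair
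$$\big(x,\ (\zeta_j)_{j\,:\,x\notin D_j}\big).$$
Each $\psi_\zeta$ is injective on variables, so $\G_Z=\bigcup_\zeta\psi_\zeta(\G)$ is a pure order ideal. It is squarefree if $\G$ is. Forgetting the second component of the labels recovers $u$ from $\psi_\zeta(u)$, so distinct monomials of $\G$ have distinct images.

Let $u\in\G$ have support $\sigma$. The monomial $\psi_\zeta(u)$ determines, and is determined by, the coordinates $\zeta_j$ with $\sigma\not\subset D_j$. Thus $u$ has $Z^k$ images if $\sigma\notin\D$, and at most $Z^{k-1}$ images otherwise. Therefore $f(\G_Z)/Z^k$ tends to $y$ as $Z\to\infty$.
\end{proof}

For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ we write
$$c^\lambda(z)=\sum_i c^\lambda_iz^i=\prod_{j=1}^k(1+z+\dots+z^{\lambda_j}).$$
This polynomial counts the divisors of $x^\lambda$. It is the $h$-polynomial of a complete intersection, and its coefficients are symmetric and unimodal. We identify a polynomial of degree $e$ with the vector of its coefficients of $z,\dots,z^e$.

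\begin{remark}\label{rem:vectors}
Let $d\ge1$ and $|\lambda|=e-d$. Apply Lemma \ref{key} to the divisors of $v_1\cdots v_d\,x^\lambda$, with $\D$ consisting of the sets which do not contain $\{v_1,\dots,v_d\}$. We obtain $z^dc^\lambda(z)\in\cC^e$, and $z^d(1+z)^{e-d}\in\cS^e$. In particular
$$(0,\dots,0,1)\in\cS^t\subset\cC^t\qquad\text{for every } t.$$
\end{remark}

\section{Linear inequalities}
Here we bound the cones $\cC^t$ from the outside (Proposition \ref{prop:ci}) and derive inequalities for the second half of a pure O-sequence (Corollary \ref{cor:half}). We then determine the cones for simplicial complexes and for socle degree at most five (Propositions \ref{prop:simplicial} and \ref{prop:five}).

For a partition $\lambda$ of $e$ and $1\le d\le e$, let $c^{\lambda,d}=(0,\dots,0,c^\lambda_d,\dots,c^\lambda_e)\in\RR^e$.

\begin{proposition}\label{prop:ci}
Every pure O-sequence $(h_1,\dots,h_e)$ is a nonnegative linear combination of the vectors $c^{\lambda,d}$, where $1\le d\le e$ and $\lambda$ is a partition of $e$ with at most $h_1$ parts. For a pure $f$-vector only $\lambda=(1,\dots,1)$ is needed.
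\end{proposition}

\begin{proof}
Order the maximal monomials of a pure order ideal, and assign each monomial to the first maximal monomial it divides. Let $\lambda$ be the list of exponents of one maximal monomial, and let $U_i$ be the set of monomials of degree $i$ assigned to it. Inside its poset of divisors, the union of the $U_i$ is closed under taking multiples.

This poset is a product of chains, so it has the normalized matching property \cite[Chapter 4]{An87}: the proportion of a rank occupied by a set is at most the proportion of the next rank occupied by its upper shadow. Hence the numbers $p_i=|U_i|/c^\lambda_i$ satisfy $p_1\le\dots\le p_e$, and
$$(|U_1|,\dots,|U_e|)=p_1\,c^{\lambda,1}+\sum_{d=2}^e(p_d-p_{d-1})\,c^{\lambda,d}.$$
We conclude by summing over the maximal monomials.
\end{proof}

Proposition \ref{prop:ci} contains Hibi's inequalities, since each $c^{\lambda,d}$ satisfies them. It also gives the following ones.

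\begin{corollary}\label{cor:half}
Each vector $h=c^{\lambda,d}$, and hence each pure O-sequence $h$ of socle degree $e$, satisfies
$$(i+1)\,h_{i+1}\ \ge\ (e-i)\,h_i\qquad\text{for }\ \tfrac{e-1}2\le i<e.$$
\end{corollary}

\begin{proof}
If $d>i$, then $h_i=0$. So it is enough to treat $c=c^\lambda$. The number $(i+1)c_{i+1}-(e-i)c_i$ is the coefficient of $z^i$ in $(1+z)c'(z)-e\,c(z)$. For $q(z)=1+\dots+z^l$ we have
$$(1+z)q'(z)-l\,q(z)=\sum_{k=0}^{l-1}(2k+1-l)\,z^k.$$
By the product rule, our number is a sum over the parts $l$ of $\lambda$ of the terms
$$\sum_{(l-1)/2<k\le l-1}(2k+1-l)\,\big(b_{i-k}-b_{i-l+1+k}\big),$$
where the $b_j$ are the coefficients of $c(z)/q(z)$. These are symmetric and unimodal about $(e-l)/2$. The indices $i-k<i-l+1+k$ have midpoint $i-(l-1)/2\ge(e-l)/2$. So the first index is at least as close to the centre as the second, and every summand is nonnegative.
\end{proof}

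The next result is known \cite{MT03, CP17}. We include the short proof.

\begin{proposition}\label{prop:simplicial}
We have
$$\cS^t=\Big\{y\in\RR^t~:~0\le y_1\Big/\tbinom e1\le y_2\Big/\tbinom e2\le\dots\le y_t\Big/\tbinom et\Big\}.$$
\end{proposition}

\begin{proof}
The cone on the right is spanned by the first $t$ entries of the vectors $c^{\lambda,d}$ with $\lambda=(1,\dots,1)$. It contains $\cS^t$ by Proposition \ref{prop:ci}. Conversely, $c^{\lambda,d}\in\cS^e$ by Lemma \ref{key}, applied to a simplex and to its faces of size less than $d$.
\end{proof}

\begin{proposition}\label{prop:five}
If $e\le5$, then $\cC^e$ is spanned by $\cS^e$ and the vectors $c^\lambda$ with $|\lambda|=e$, and $\cC^t$ is its projection to the first $t$ coordinates. For $e=4$, the cone $\cC^4$ is defined by
$$0\le y_1\le y_2,\qquad y_1\le y_3,\qquad 2y_2\le3y_3,\qquad y_3\le4y_4,\qquad 3y_1+y_3\le2y_2+4y_4,$$
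and $\cC^t$ is defined by those inequalities of this list which involve only $y_1,\dots,y_t$.
\end{proposition}

\begin{proof}
The vectors $c^{\lambda,1}=c^\lambda$ are pure O-sequences. If $d\ge2$, then $d\ge(e-1)/2$, so $c^{\lambda,d}\in\cS^e$ by Corollary \ref{cor:half} and Proposition \ref{prop:simplicial}. The first statement now follows from Proposition \ref{prop:ci}, since projections of polyhedral cones are closed.

For $e=4$, the cone $\cS^4$ is spanned by
$$P=(0,0,0,1),\quad Q=(0,0,4,1),\quad R=(0,6,4,1),\quad E=(4,6,4,1).$$
With $B=(2,2,2,1)$, the five vectors $c^\lambda$ are $E$, $B$, $(P+B)/2$, $(P+E)/2$ and $(B+E)/2$. So $\cC^4$ is the cone over a bipyramid with base $PQE$ and apices $R$ and $B$. Its facets $PQR$, $PQB$, $PEB$, $PER$, $QER$ and $QEB$ give the six inequalities, in the order listed. Eliminating $y_4$, then $y_3$, then $y_2$ creates no new inequality, because each of them is bounded only from below when it is eliminated.
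\end{proof}

\section{Pure O-sequences of large codimension}
We now prove the asymptotic characterization (Theorem \ref{thm:main}) and write it out for simplicial complexes and for socle degree four. Applications to the interval property and to matroids follow.\\

For $x\in\RR^e_{>0}$ and $1\le t\le e$ put
$$x^{[t]}=(x_1,\dots,x_{t-1},\,x_t-\partial x_{t+1}),\qquad\qquad \delta(x)=\max_{1\le t\le e}\ \frac{\dist(x^{[t]},\cK^t)}{x_t}.$$
We say that $y$ is \emph{$\eps$-close} to $x$ if $|y_i-x_i|\le\eps x_i$ for all $i$.

\begin{theorem}\label{thm:main}
Fix $e\ge2$ and $0<\eps<1$. There are $\delta_0>0$ and $n_0$ such that the following hold, both for pure O-sequences and for pure $f$-vectors.
\begin{enumerate}
\item[\textup{(i)}] If $h$ is a pure sequence, then $\dist(h^{[t]},\cK^t)=O\big(h_t^{1-1/(3t+1)}\big)$ for all $t$. In particular $\delta(h)=O\big(h_1^{-1/(3e+1)}\big)$.
\item[\textup{(ii)}] If $x\in\RR^e_{>0}$ satisfies $x_1\ge n_0$ and $\delta(x)\le\delta_0$, then some pure sequence is $\eps$-close to $x$.
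\item[\textup{(iii)}] Let $h$ be a vector of positive integers with $h_1\ge n_0$. If $\delta(x)=0$ for every $x$ which is $\eps$-close to $h$, then $h$ is a pure sequence.
\end{enumerate}
\end{theorem}

Thus a sequence of vectors $x$ with $x_1\to\infty$ agrees with a sequence of pure sequences, up to factors $1+o(1)$ in all entries, if and only if $\delta(x)\to0$.

\begin{proof}[Proof of \textup{(i)}]
Let $h=f(\G)$ with $\G$ pure. For $t=e$ the distance is zero, so let $t<e$. Put $D=h_t^{1/(3t+1)}$ and $E=h_t/D$. By a \emph{$k$-face} we mean here a squarefree monomial of degree $k$ in $\G$. Call a $(t-1)$-face \emph{heavy} if it lies in at least $D$ of the $t$-faces. There are at most $tE$ heavy faces.

Let $\cF$ be the family of $(t+1)$-faces all of whose subsets of size $t-1$ are heavy. A $(t-1)$-face which is not heavy lies in at most $D^2$ of the $(t+1)$-faces. Taking into account the non-squarefree monomials, and using \eqref{eq:trivial}, we get
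$$|\cF|\ \ge\ h_{t+1}-t\,h_t-D^2h_{t-1}\ \ge\ h_{t+1}-2tD^2h_t,$$
where $h_0=1$. Let $\cR$ be the family of $t$-subsets of members of $\cF$. We have $(D^2h_t)^{t/(t+1)}=E$. So \eqref{eq:shadow} and the subadditivity of $\partial_{t+1}$ give
$$|\cR|\ \ge\ \partial h_{t+1}-O(E).$$

Let $\D$ be the simplicial complex generated by $\cR$ and $\emptyset$. Every nonempty face of $\D$ of size less than $t$ lies in a heavy face, so there are $O(E)$ of them. Each is the support of $O(1)$ monomials of degree at most $t$. The vector $y$ given by Lemma \ref{key} therefore satisfies
$$y_i=h_i-O(E)\quad\text{for } i<t,\qquad\qquad y_t\le h_t-|\cR|\le h_t-\partial h_{t+1}+O(E).$$
Now $(y_1,\dots,y_t)\in\cK^t$, and by Remark \ref{rem:vectors} we may increase its last entry without leaving $\cK^t$. This gives a vector of $\cK^t$ at distance $O(E)$ from $h^{[t]}$. The bound on $\delta(h)$ follows, as $h_1\le t!\,h_t$.
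\end{proof}

For the other two parts we argue along a sequence of vectors $x\in\RR^e_{>0}$ with $x_1\to\infty$ and $\delta(x)\to0$. The index of the sequence is suppressed, and all limits refer to it. From $\delta(x)\to0$ and \eqref{eq:trivial} we obtain
\begin{equation}\label{eq:orders}
x_i=O(x_{i+1}),\qquad\qquad \partial x_{i+1}\le(1+o(1))\,x_i.
\end{equation}
In particular all entries tend to infinity.

After passing to a subsequence, each ratio $x_{i+1}/x_i$ has a limit in $(0,\infty]$, and each ratio $\partial x_{i+1}/x_i$ has a limit in $[0,1]$. We cut $\{1,\dots,e\}$ between $i$ and $i+1$ whenever $x_{i+1}/x_i\to\infty$, and call the resulting intervals \emph{blocks}. For a block $B=\{s,\dots,t\}$ set
$$H=H_B=x_t,\qquad v_i=\lim x_i/H>0\quad(i\in B),\qquad \beta=\lim\partial x_{t+1}/H.$$
Since $\cK^t$ is a closed cone and $\delta(x)\to0$, we have
\begin{equation}\label{eq:limit}
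(0,\dots,0,v_s,\dots,v_{t-1},\,v_t-\beta)=\lim x^{[t]}/H\ \in\ \cK^t.
\end{equation}

\begin{proof}[Proof of \textup{(ii)}]
If the statement fails, there is a sequence as above such that no pure sequence is $\eps$-close to any of its terms. Fix a small $\eta>0$. In this proof the constants in $O(\eta)$ depend only on $e$ and on the limits $v_i$. The other implied constants may also depend on the order ideals $G$ chosen below. We construct one pure order ideal for each block and take their union.\\

\noindent\emph{Step 1: one block.} Let $B=\{s,\dots,t\}$. Let $y\in\cK^t$ be the vector \eqref{eq:limit} if $s<t$, and let $y=(0,\dots,0,1)$ if $s=t$. In both cases $y_s=v_s>0$, and $y_i=0$ for $i<s$. Choose $G$ and $c$ for $y$ as in \eqref{eq:approx}.

For $i\in B$, let $g_i$ be the number of monomials of degree $i$ in $G$ which involve at least $s$ variables. The group of monomials of $G$ involving fewer variables has $O(\eta)\,c$ possible nonempty supports, because $f_j(G)\le\eta c$ for $1\le j<s$. Each support carries at most $2^e$ monomials. Hence
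$$g_i/c=y_i+O(\eta).$$
Let $F$ be the family of squarefree monomials of degree $s$ in $G$. Then $|F|=g_s$, which is positive for small $\eta$.

Put $m=m_B=\lceil(s!\,x_s)^{1/s}\rceil$, so that $\binom ms\sim x_s$. Take injections $\varphi_1,\dots,\varphi_M$ from the variables of $G$ to $\{u_1,\dots,u_m\}$ as in Theorem \ref{thm:packing}, and define
$$\G_B=\varphi_1(G)\cup\dots\cup\varphi_M(G).$$
We have $M\sim x_s/g_s$. So $\G_B$ is a pure order ideal with $O(H)$ monomials, and it contains $(1-o(1))\binom ms$ squarefree monomials of degree $s$.

If a monomial of $\varphi_j(G)$ involves at least $s$ variables, then any $s$ of them form a member of $\varphi_j(F)$. Such a monomial therefore lies in only one copy of $G$. The other monomials of $\G_B$ number $O(m^{s-1})=o(H)$. Thus
\begin{equation}\label{eq:block}
f_i(\G_B)=Mg_i+o(H)=\big(y_i+O(\eta)+o(1)\big)H\qquad\text{for } i\in B.
\end{equation}

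\noindent\emph{Step 2: the union.} We use the same list of variables $u_1,u_2,\dots$ for all blocks, and put $\G=\bigcup_B\G_B$. Fix a block $B=\{s,\dots,t\}$. We claim that
\begin{equation}\label{eq:union}
f_i(\G)=\big(v_i+O(\eta)+o(1)\big)H\qquad\text{for } i\in B.
\end{equation}
The earlier blocks contribute $o(H)$ monomials in total. If $t=e$, then $\beta=0$ and the claim is \eqref{eq:block}.

Assume $t<e$. Let $B'$ be the next block, and write $m=m_B$ and $m'=m_{B'}$. Then
\begin{equation}\label{eq:next}
(m')^t/t!\ \sim\ \partial x_{t+1}=(\beta+o(1))H.
\end{equation}
As $\beta\le1$, this gives $m'\le(1+o(1))m$ if $s=t$, and $m'=o(m)$ if $s<t$. The same holds for any two consecutive blocks. So the union $\G'$ of the order ideals of all later blocks involves only the first $(1+o(1))m'$ variables. There are two cases.\\

\noindent\emph{Case 1:} $s=t$. Both $\G_B$ and $\G'$ involve only the first $(1+o(1))m$ variables. In these there are $(1+o(1))x_s$ monomials of degree $s$, and $\G_B$ alone contains $(1-o(1))x_s$ of them. This proves \eqref{eq:union}.\\

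\noindent\emph{Case 2:} $s<t$. By \eqref{eq:next}, $\G'$ has $O((m')^{t-1})=o(H)$ monomials of degree less than $t$. So \eqref{eq:union} holds for $i<t$.

In degree $t$, counting all monomials in the available variables gives $f_t(\G')\le(1+o(1))(m')^t/t!$. The reverse asymptotic inequality follows from \eqref{eq:shadow}, because $\G_{B'}$ contains $(1-o(1))\binom{m'}{t+1}$ squarefree monomials of degree $t+1$. Hence $f_t(\G')=(\beta+o(1))H$.

It remains to bound the overlap of $\G_B$ and $\G'$. Each $s$-set of variables lies in $\varphi_j(F)$ for at most one $j$. So $\G_B$ has $O((m')^s)=o(H)$ monomials in the variables of $\G'$. Together with \eqref{eq:block} we obtain
$$f_t(\G)=\big((v_t-\beta)+\beta+O(\eta)+o(1)\big)H,$$
and \eqref{eq:union} is proved.\\

For $\eta$ small enough, \eqref{eq:union} shows that the pure sequence $f(\G)$ is eventually $\eps$-close to $x$. This is a contradiction.
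\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Suppose there is a sequence of counterexamples $h$ with $h_1\to\infty$. As $\delta(h)=0$, we may pass to a subsequence with blocks $B_1<\dots<B_p$. Write $H_k=H_{B_k}$. There is a constant $C\ge1$ such that eventually $H_k\le Ch_j$ for all $j\in B_k$, and $H_1\le\dots\le H_p$. Choose constants $\eta_1>\dots>\eta_p>0$ with
$$e\,2^eC\eta_1\le\eps,\qquad\qquad (C\eta_{k+1})^{1/2}\le\eta_k/2.$$
Put $d_i=\eta_kH_k$ for $i\in B_k$, and
$$r_j=\sum_{i=1}^jd_i\binom{e-i}{j-i}\qquad(1\le j\le e).$$
Then $r_j\le\eps h_j$, so $\delta(h-r)=0$ by hypothesis. By (ii), applied with tolerances tending to zero, there are pure order ideals $\G$ with $f_j(\G)=h_j-r_j+o(h_j)$ for all $j$.

Define integers $d'_1,\dots,d'_e$ by $d'_0=1$ and the unitriangular system
\begin{equation}\label{eq:rest}
h_j-f_j(\G)=\sum_{i=0}^jd'_i\binom{e-i}{j-i}\qquad(1\le j\le e).
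\end{equation}
By \eqref{eq:orders} we have $d'_j=d_j+o(h_j)\sim d_j$. Let $m_i$ be the least integer with $\binom{m_i}i\ge d'_i$. We claim that eventually
\begin{equation}\label{eq:nested}
\binom{m_{i+1}}{i}\le d'_i\qquad\text{for } 1\le i<e.
\end{equation}
The left side is asymptotic to $\partial d_{i+1}$. If $i$ and $i+1$ lie in the same block, this is $o(d_i)$. If $i\in B_k$ and $i+1\in B_{k+1}$, then $d_{i+1}\le C\eta_{k+1}h_{i+1}$, and $\partial h_{i+1}\le h_i=H_k$ because $\delta(h)=0$. Therefore
$$\partial d_{i+1}\le(C\eta_{k+1})^{1/2}\,\partial h_{i+1}\le\eta_kH_k/2=d_i/2,$$
which proves the claim.

By \eqref{eq:nested}, for each $i$ we can choose $d'_i$ subsets of size $i$ of $\{1,\dots,m_i\}$, including (for $i<e$) all those contained in $\{1,\dots,m_{i+1}\}$. With the empty set they form a simplicial complex $\D$. Take new vertices $w_1,\dots,w_e$, and let
$$\widehat\D=\big\{\sigma\cup\tau~:~\sigma\in\D,\ \tau\subset\{w_1,\dots,w_{e-|\sigma|}\}\big\}.$$
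This is a pure simplicial complex with facets of size $e$, and $f_j(\widehat\D)$ is the right side of \eqref{eq:rest}. The union of $\G$ and $\widehat\D$, in disjoint sets of variables, shows that $h$ is a pure sequence. This contradiction completes the proof.
\end{proof}

For simplicial complexes the theorem is explicit in every dimension.

\begin{corollary}\label{cor:complexes}
For a vector $f=(f_1,\dots,f_e)$ of positive integers, put
$$L_1=f_1-\partial f_2,\qquad\qquad L_t=f_t-\frac{e-t+1}{t}\,f_{t-1}-\partial f_{t+1}\quad(2\le t\le e).$$
If $f$ is a pure $f$-vector, then $L_t\ge-O\big(f_t^{1-1/(3t+1)}\big)$ for all $t$. Conversely, if $L_t\ge\eps f_t$ for all $t$, and $f_1$ is large enough in terms of $e$ and $\eps>0$, then $f$ is a pure $f$-vector.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}(i) and Proposition \ref{prop:simplicial}. Under the hypothesis of the second, each term of $L_t$ is at most $f_t$ in absolute value. So every $x$ which is $\eps/3$-close to $f$ satisfies $L_t(x)\ge0$ for all $t$. By Proposition \ref{prop:simplicial} this gives $x^{[t]}\in\cS^t$ for all $t$, and Theorem \ref{thm:main}(iii) applies.
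\end{proof}

In the same way, Proposition \ref{prop:five} makes the theorem explicit for pure O-sequences with $e\le5$. We record the first case beyond \cite{CKK}.

\begin{corollary}\label{cor:four}
A pure O-sequence $(1,h_1,h_2,h_3,h_4)$ satisfies
\begin{align*}
h_1&\ge(2h_2)^{1/2}, & h_3&\ge\max\{h_1,\tfrac23h_2\}+\tfrac16(24h_4)^{3/4},\\
h_2&\ge h_1+\tfrac12(6h_3)^{2/3}, & h_4&\ge\tfrac14\big(h_3+\max\{0,\,3h_1-2h_2\}\big),
\end{align*}
up to an error $O\big(h_t^{1-1/(3t+1)}\big)$ in the inequality for $h_t$. Conversely, let $\eps>0$. A vector of positive integers for which each left side is at least $1+\eps$ times the right side is a pure O-sequence, provided $h_1$ is large enough in terms of $\eps$.
\end{corollary}

\begin{remark}\label{rem:boundary}
The margin in Theorem \ref{thm:main}(iii) cannot be dropped. Let $e=3$ and $n\equiv0,1\pmod3$. The vector $h=\big(n,\binom n2,\frac13\binom n2\big)$ has $\delta(h)=0$ for large $n$. The equality $h_2=3h_3$ forces the maximal monomials to be squarefree, with no two sharing a divisor of degree two. So $h$ is pure if and only if there is a Steiner triple system on $n$ points, and this fails for even $n$.
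\end{remark}

The interval property asserts that if two pure sequences differ in only one entry, then all integer vectors between them are pure. It is false in both settings \cite{CV, PZ15}, but only by a small relative error when the codimension is large.

\begin{corollary}\label{cor:interval}
Let $h$ and $h'$ be pure sequences which differ only in the $j$-th entry, and let $g$ be any vector between them. If $h_1$ and $h'_1$ are large enough in terms of $e$ and $\eps$, then some pure sequence is $\eps$-close to $g$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(i) and (ii), it is enough to show that $\delta(g)\le\max\{\delta(h),\delta(h')\}$. Say $h_j\le h'_j$. For $t<j-1$ we have $g^{[t]}=h^{[t]}$. For $t=j-1$, the vector $g^{[t]}$ is obtained from $h'^{[t]}$ by increasing the last entry. By Remark \ref{rem:vectors} this does not increase the distance to $\cK^t$. For $t\ge j$, the pair $(g^{[t]},g_t)$ is a convex combination of $(h^{[t]},h_t)$ and $(h'^{[t]},h'_t)$, and the distance to $\cK^t$ is a convex function.
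\end{proof}

For log-concave sequences, such as those studied in \cite{CM}, the terms $\partial h_{t+1}$ impose nothing beyond Macaulay's bound.

\begin{corollary}\label{cor:matroids}
Let $(1,h_1,\dots,h_e)$ be a log-concave O-sequence with $(h_1,\dots,h_e)\in\cC^e$. If $h_1$ is large enough in terms of $e$ and $\eps$, then some pure O-sequence is $\eps$-close to it. In particular, this holds for the $h$-vector of every large enough matroid of rank $e$ without loops or coloops.
\end{corollary}

\begin{proof}
Take a sequence of such vectors with $h_1\to\infty$, and fix $t<e$. By Theorem \ref{thm:main}(ii) it is enough to show that $\dist(h^{[t]},\cC^t)=o(h_t)$. We may assume that $h_{t+1}/h_t$ is either bounded or tends to infinity.

In the first case $\partial h_{t+1}=o(h_t)$, and $(h_1,\dots,h_t)\in\cC^t$. In the second case log-concavity gives $h_i=o(h_t)$ for $i<t$. An order ideal realizing $h$ has at least $h_{t+1}-th_t$ squarefree monomials of degree $t+1$, so $\partial h_{t+1}\le(1+o(1))h_t$ by \eqref{eq:shadow}. Thus $h^{[t]}$ is at distance $o(h_t)$ from the ray spanned by $(0,\dots,0,1)\in\cC^t$.

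The $h$-vector of a matroid is an O-sequence \cite{St77}, and it is log-concave \cite{ADH}. For a matroid of rank $e$ without coloops, M. Chari's ear decomposition \cite{Ch97} writes the $h$-polynomial as a sum of polynomials $z^dc^\lambda(z)$ with $d+|\lambda|=e$. So the $h$-vector lies in $\cC^e$ by Remark \ref{rem:vectors}.
\end{proof}

By Theorem \ref{thm:main}, what remains of the asymptotic problem for $e\ge6$ is to determine the cones $\cC^t$. Lemma \ref{key} bounds them from the inside, and Proposition \ref{prop:ci} from the outside.

\begin{question}
Is $\cC^e$ a polyhedral cone for every $e$?
\end{question}

We end with examples in which the inequalities of Macaulay, Hibi and Hausel do not detect the failure of purity.

\begin{example}
The sequence $(1,3k,3k,3k,k)$ is not pure for any $k\ge1$, because it violates the inequality $3h_1+h_3\le2h_2+4h_4$ of Proposition \ref{prop:five}.

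The flawless determinantal $h$-vector $(1,2,3,4,5,6,4,4,4,2)$ appears in the last example of \cite{CM}, where its purity is tested by computer. Every partition $\lambda$ of $9$ with at most two parts satisfies $5c^\lambda_6\ge4c^\lambda_5$. Since $5\cdot4<4\cdot6$, Proposition \ref{prop:ci} shows directly that this vector is not pure.

Finally, for a constant $a>0$ consider
$$h=\big(1,\ n,\ 2n,\ 2n,\ \lfloor a\,n^{4/3}\rfloor\big).$$
For large $n$ this vector satisfies all the linear inequalities of Proposition \ref{prop:five}, and it is not differentiable. It is an O-sequence whenever $a<12^{4/3}/24\approx1.14$. By Corollary \ref{cor:four}, for all large $n$ it is pure if $a<4^{4/3}/24\approx0.26$, and it is not pure if $a>4^{4/3}/24$.
\end{example}

\end{document}
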